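\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage{hyperref}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Subadditivity for Hodge ideals of arbitrary $\QQ$-divisors}
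\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the subadditivity theorem of Musta\c{t}\u{a} and Popa to $\QQ$-divisors with common components: one always has $I_{3k+1}(D_1+D_2)\subseteq I_k(D_1)\cdot I_k(D_2)$. The index drops to $3k$ for multiples of a reduced divisor and to $2k$ for integral divisors, and both of these values are optimal. We also prove an optimal monotonicity theorem, and a subadditivity theorem with respect to the Hodge level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Hodge ideals of a sum of two $\QQ$-divisors whose supports may have components in common.

Let $X$ be a smooth complex variety and $D$ an effective $\QQ$-divisor on $X$, with support $Z$. If locally $D=\alpha\cdot{\rm div}(h)$, then $\shO_X(*Z)h^{-\alpha}$ carries a Hodge filtration, and Musta\c{t}\u{a} and Popa \cite{MP3} define the Hodge ideals $I_k(D)$ by
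$$F_k\big(\shO_X(*Z)h^{-\alpha}\big)=I_k(D)\otimes\shO_X(kZ)h^{-\alpha}.$$
Their main theorem extends to these ideals the basic properties of multiplier ideals. Its last part \cite[Theorem~A(viii)]{MP3}, proved in \cite{MP2} for reduced divisors, says that
\begin{equation}\tag{$*$}\label{old}
I_k(D_1+D_2)\subseteq I_k(D_1)\cdot I_k(D_2)
\end{equation}
provided that $D_1$ and $D_2$ \emph{have no common component}.

The model for (\ref{old}) is the theorem of Demailly, Ein and Lazarsfeld \cite{DEL} on multiplier ideals. That theorem needs no such hypothesis, and it is most often applied with $D_1=D_2$. For Hodge ideals the hypothesis cannot simply be dropped: for a cusp $Z$, the ideals $I_2(\alpha Z)$ with $\alpha$ slightly less than $1$ are pairwise incomparable \cite[Example~10.5]{MP3}. The dependence on $\alpha$ has since been studied through the $V$-filtration. The ideals $I_k(\alpha Z)$ do decrease modulo the equation of $Z$ \cite{MP4}. Davis and Yang \cite{DY1} showed that they move in algebraic families, whose limits at infinity are the higher multiplier ideals of \cite{Sa3,SY}. To our knowledge, no version of (\ref{old}) allowing common components was known for $k\ge1$.

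We show that the hypothesis can be removed if the index on the left is raised, by an amount that does not depend on the divisors or on the dimension.

\begin{introthm}\label{thmA}
Let $D_1$ and $D_2$ be effective $\QQ$-divisors on $X$, and let $k\ge0$.

\noindent
(i) We have
$$I_{3k+1}(D_1+D_2)\subseteq I_k(D_1)\cdot I_k(D_2).$$

\noindent
(ii) Suppose that each of $D_1$ and $D_2$ has a constant coefficient along their common components. (This holds if both are multiples of one reduced divisor, or if there is only one common component.) Then $3k+1$ can be replaced by $3k$.

\noindent
(iii) If $D_1$ and $D_2$ have integer coefficients along their common components, then $3k+1$ can be replaced by $2k$.

\noindent
(iv) For every $k\ge1$ the indices in (ii) and (iii) are the smallest possible, already for $X=\mathbf{A}^2$ and $D_1=D_2$.
\end{introthm}

Thus for $k\geq 1$ the best index in (i) is either $3k$ or $3k+1$; we do not know which. A version for the products $I_k(D_1)\cdot I_\ell(D_2)$ is given in Theorem~\ref{main}.

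The proof has two halves, and each gives an optimal statement of its own. The first is a subadditivity property in the Hodge level.

\begin{introthm}\label{thmB}
If $Z$ is a reduced divisor on $X$, then
$$I_{k+\ell+1}(Z)\subseteq I_k(Z)\cdot I_\ell(Z)\quad\text{for all}\quad k,\ell\ge0.$$
For no $k$ and $\ell$ can the index on the left be lowered.
\end{introthm}

In particular $I_{m(k+1)-1}(Z)\subseteq I_k(Z)^m$ for all $m\ge 1$. The second statement replaces the monotonicity of multiplier ideals.

\begin{introthm}\label{thmC}
If $D'\ge D$ are effective $\QQ$-divisors on $X$, then
$$I_{2k}(D')\subseteq I_k(D)\quad\text{for all}\quad k\ge0.$$
For no $k\ge1$ can the index on the left be lowered.
\end{introthm}

As in \cite{DEL} and \cite{MP2}, we begin by restricting to the diagonal of $X\times X$. This writes an element of $I_p(D_1+D_2)$ as a sum of terms in $I_i(D_1)\cdot I_j(D_2)$, with $i+j=p$. The difficulty lies in the two tails of this sum, where $i$ or $j$ is small. In \S\ref{tails} we estimate each tail as a whole, by restricting to the small diagonal of $X^3$ in two different orders. The result is a product of three Hodge ideals, one of which is a factor that we want. In \S\ref{monotonicity} we show that the product of the other two lies in the remaining factor. For this we treat the coefficients of the divisor as variables, using a theorem of Davis and Yang \cite{DY1}. All the optimality assertions come from two highly tangent plane curves; see \S\ref{examples}.

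\section{Restriction to the diagonal}

\subsection{Conventions on Hodge modules and Hodge ideals}\label{conventions}
The inclusions to be proved are local. We fix a closed point $\xi\in X$, put $R=\shO_{X,\xi}$, and identify sheaves on powers of $X$ with their stalks at $(\xi,\ldots,\xi)$.

We use left $\Dmod$-modules. By a \emph{Hodge module} we mean a mixed Hodge module in the sense of \cite{Sa1}, with scalars extended to $\overline{\QQ}$ as in \cite[\S1.4]{DY1}. This allows the eigenspaces of cyclic covers used in \cite{MP3}. We call a Hodge module a \emph{localization} if it has the form $j_*\V$, where $j$ is the inclusion of the complement of a divisor (the \emph{polar divisor}) and $\V$ is an admissible variation of mixed Hodge structure. A localization $\N$ is flat over the structure sheaf, and $\N_t=\N[1/t]$ is again a localization for every nonzero function $t$. We need the following facts from \cite{Sa1}.
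\begin{enumerate}
\item[(H1)] Morphisms of Hodge modules are strict for the Hodge filtration $F$.
\item[(H2)] The functor $j_*$ is exact, and commutes with smooth pull-backs and external products. Moreover, $F_p(\M\boxtimes\M')=\sum_{i+j=p}F_i\M\boxtimes F_j\M'$.
\item[(H3)] Let $\N=j_*\V$, and let $t$ define a smooth hypersurface $Y$ not contained in the polar divisor. Then $\N/t\N$ is the localization attached to $\V|_Y$. By base change \cite[(4.4.3)]{Sa1}, its direct image is $\N_t/\N$, up to a Tate twist. Explicitly, for $u\in\N$,
$$\bar u\in F_p(\N/t\N)\iff[u/t]\in F_p(\N_t/\N).$$
\end{enumerate}

Let $f_1,\ldots,f_r\in R$ define reduced divisors $H_1,\ldots,H_r$ with no common components. We use multi-index notation, and $\one_i$ is the $i$-th standard basis vector. For $D=\sum\alpha_iH_i\ge0$, put $g_D=\prod_{\alpha_i>0}f_i$ and consider the localization
$$\M(D)=R[1/g_D]f^{-\alpha}.$$
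We omit the symbol $f^{-\alpha}$, so that its Hodge filtration consists of the fractional ideals
$$F_k(D)=g_D^{-k}I_k(D).$$
Here $I_k(0)=R$ for $k\ge0$, and $F_k(D)=0$ for $k<0$. The restriction of $\M(D)\boxtimes\M(D')$ to the diagonal is $\M(D+D')$.

If $T=\sum\eta_iH_i$ is an effective integral divisor, multiplication by $f^\eta$ is a morphism of Hodge modules $\M(D)\to\M(D+T)$. Hence
\begin{equation}\label{period}
f^\eta F_k(D)\subseteq F_k(D+T),\quad\text{with equality if }\Supp T\subseteq\Supp D;
\end{equation}
see \cite[Lemma~4.4]{MP3}. Recall also that $I_0(D)$ is the multiplier ideal of $(1-\epsilon)D$ \cite[Proposition~9.1]{MP3}. It therefore contains $g_D$ if all $\alpha_i\le1$.

\subsection{Canonical lifts}\label{lifts}
The Restriction Theorem of \cite{MP2} (see also \cite{Sa3} and \cite[\S13]{MP3}) is deduced from a canonical morphism. We need to keep track of such a morphism, and not only of the inclusion it gives, so we construct it directly.

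In the setting of (H3), let $v\in F_p(\N/t\N)$. A \emph{$t$-lift} of $v$ is an element $u\in\N$ with image $v$ such that $u/t\in F_p\N_t$. Such a $u$ exists by (H3) and the strictness of $\N_t\to\N_t/\N$. Since $\N\cap F_p\N_t=F_p\N$, it lies in $F_p\N$ and is unique modulo $tF_p\N$. This gives an $\shO$-linear map $F_p(\N/t\N)\to F_p\N/tF_p\N$.

Now let $t_1,\ldots,t_c$ be part of a coordinate system, whose zero locus is not contained in the polar divisor, and put $J=(t_1,\ldots,t_c)$. Successive lifts give an $\shO$-linear map
$$\rho\colon F_p(\N/J\N)\longrightarrow F_p\N/JF_p\N,$$
whose composition with the natural map to $\N/J\N$ is the inclusion. We apply this to diagonals in powers of $X$. The $t_i$ are then the differences of fixed local coordinates on consecutive factors. Their signs do not affect $\rho$.

\begin{lemma}\label{rho}
The map $\rho$ has the following properties.
\begin{enumerate}
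\item[i)] It commutes with morphisms of Hodge modules.
\item[ii)] For a localization $\M$ on another variety, $u\in F_i(\N/J\N)$ and $v\in F_{p-i}\M$, we have $\rho(u\boxtimes v)=\rho(u)\boxtimes v$.
\item[iii)] For $\N=\M\boxtimes\shO_X$ and the diagonal of $X^2$, the class $\rho(w)$ is represented by $w\boxtimes1$.
\item[iv)] It does not depend on the order of $t_1,\ldots,t_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions i) and ii) are clear from the definition and (H2). In iii), at each step $\N_t$ is the pull-back of $\M\boxtimes\shO_{\mathbf{A}^1}[1/t]$ by the smooth map $({\rm pr}_1,t)$. The assertion follows since $1/t\in F_0\shO_{\mathbf{A}^1}[1/t]$.

For iv) it suffices to treat $c=2$. Write $\N_1$, $\N_2$, $\N_{12}$ for the localizations of $\N$ at $t_1$, $t_2$, $t_1t_2$. By flatness $\N_1\cap\N_2=\N$. Let $a$ be a $t_1$-lift of a $t_2$-lift of $v$, and let $b$ be obtained in the opposite order. By (H3) for $\N_2$ and for $\N_1$, we can write
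$$\frac{a}{t_1t_2}=\varphi+n_2,\qquad\frac{b}{t_1t_2}=\psi+n_1,\qquad\text{with }\varphi,\psi\in F_p\N_{12},\ n_i\in\N_i.$$
We have $a-b=t_1m_1+t_2m_2$ for some $m_i\in\N$, so $\varphi-\psi\in\N_1+\N_2$. By the strictness of $\N_1\oplus\N_2\to\N_{12}$, it lies in $F_p\N_1+F_p\N_2$. After changing $n_1$ and $n_2$, we may thus assume that $\varphi=\psi$. Then
$$n_2-m_1/t_2=n_1+m_2/t_1\in\N_1\cap\N_2=\N,$$
so $t_2n_2\in\N$. Also $t_2n_2=a/t_1-t_2\varphi\in F_p\N_{12}$, hence $t_2n_2\in F_p\N$. In the same way $t_1n_1\in F_p\N$. Therefore
$$a-b=t_1(t_2n_2)-t_2(t_1n_1)\in JF_p\N.\qedhere$$
\end{proof}

\subsection{The tails of the diagonal decomposition}\label{tails}
Let $D_1$ and $D_2$ be effective $\QQ$-divisors with all coefficients at most $1$, and let $D=D_1+D_2$. Denote their supports by $Z_1$, $Z_2$, $Z$, and the corresponding equations by $g_1$, $g_2$, $g$. For an integer $q$, consider the ideal
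$$\fa_q(D_1,D_2)=\sum_{a+b=q}I_a(D)\cdot g^bF_b(Z_2-D_2)\subseteq R,$$
where $a,b\ge0$.

\begin{proposition}\label{tail}
Every element of $I_p(D)$ can be written as $\sum_{i+j=p}w_{ij}$, with $w_{ij}\in I_i(D_1)\cdot I_j(D_2)$, in such a way that for all $k,\ell\ge0$ we have
\begin{align*}
\sum_{j>\ell}w_{ij}&\in(g/g_2)^{\ell+1}\cdot\fa_{p-\ell-1}(D_1,D_2)\cdot I_\ell(D_2),\\
\sum_{i>k}w_{ij}&\in(g/g_1)^{k+1}\cdot\fa_{p-k-1}(D_2,D_1)\cdot I_k(D_1).
\end{align*}
If $D_1=0$, we may take $w_{ij}=0$ for $j<p$.
\end{proposition}

\begin{proof}
Write the element as $g^pw$, with $w\in F_p(D)$. Apply \S\ref{lifts} to $\M(D_1)\boxtimes\M(D_2)$, and represent $\rho(w)$ by a finite sum
$$\sum_\lambda u_\lambda\boxtimes v_\lambda,\qquad u_\lambda\in F_{p-j_\lambda}(D_1),\quad v_\lambda\in F_{j_\lambda}(D_2).$$
If $D_1=0$ we take $1\boxtimes w$, by Lemma~\ref{rho}~iii). Put
$$w_{ij}=g^p\sum_{j_\lambda=j}u_\lambda v_\lambda\in I_i(D_1)\cdot I_j(D_2).$$
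The construction is symmetric in $D_1$ and $D_2$, so it is enough to prove the first estimate.

Let $\N'=\M(D)\boxtimes\M(Z_2-D_2)$, and consider $\N=\N'\boxtimes\M(D_2)$ on $X^3$. If $J$ is the ideal of the small diagonal, then $\N/J\N=\M(D+Z_2)$. We have $g_2w\in F_p(D+Z_2)$, and we compute $\rho(g_2w)$ in two ways, using Lemma~\ref{rho}~i)--iii).

Where the last two points of $X^3$ coincide, $\N$ restricts to $\M(D)\boxtimes\M(Z_2)$. This receives the morphism $1\boxtimes g_2$ from $\M(D)\boxtimes\shO_X$, so $g_2w$ lifts there to $w\boxtimes g_2$. Hence $\rho(g_2w)$ is represented by $w\boxtimes\kappa$, where
$$\kappa\in F_0\big(\M(Z_2-D_2)\boxtimes\M(D_2)\big)$$
represents $\rho(g_2)$.

Where the first two points coincide, $\N$ restricts to $\M(D_1+Z_2)\boxtimes\M(D_2)$. This receives the morphism $g_2\boxtimes1$ from $\M(D_1)\boxtimes\M(D_2)$, so $g_2w$ lifts there to $\sum g_2u_\lambda\boxtimes v_\lambda$. Hence $\rho(g_2w)$ is also represented by $\sum\tilde u_\lambda\boxtimes v_\lambda$, where $\tilde u_\lambda\in F_{p-j_\lambda}\N'$ represents $\rho(g_2u_\lambda)$.

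By Lemma~\ref{rho}~iv), the two representatives agree modulo $JF_p\N$. Thus
$$\sum_\lambda\tilde u_\lambda\boxtimes v_\lambda-w\boxtimes\kappa=\sum_{j=0}^p\theta_j,\qquad\theta_j\in J\cdot\big(F_{p-j}\N'\boxtimes F_j(D_2)\big).$$
Separating the indices greater than $\ell$ from the others, we get an element
$$\Theta=\sum_{j_\lambda>\ell}\tilde u_\lambda\boxtimes v_\lambda-\sum_{j>\ell}\theta_j
=w\boxtimes\kappa-\sum_{j_\lambda\le\ell}\tilde u_\lambda\boxtimes v_\lambda+\sum_{j\le\ell}\theta_j.$$
The first expression lies in $F_{p-\ell-1}\N'\boxtimes\M(D_2)$, and the second in $\N'\boxtimes F_\ell(D_2)$. Since $\boxtimes$ is exact in each variable,
$$\Theta\in F_{p-\ell-1}\N'\boxtimes F_\ell(D_2).$$
Reducing the first expression modulo $J\N$, we obtain
$$g_2\sum_{j_\lambda>\ell}u_\lambda v_\lambda\in\sum_{a+b=p-\ell-1}F_a(D)\cdot F_b(Z_2-D_2)\cdot F_\ell(D_2).$$
Multiplying by $g^p/g_2$ gives the estimate.
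\end{proof}

\begin{corollary}\label{level}
If $D$ is an effective $\QQ$-divisor such that $Z=\lceil D\rceil$ is reduced, with equation $g$, then
$$I_{k+\ell+1}(D)\subseteq I_\ell(D)\cdot\sum_{a+b=k}I_a(D)\cdot g^bF_b(Z-D).$$
\end{corollary}

\begin{proof}
Take $D_1=0$, $D_2=D$ and $p=k+\ell+1$ in Proposition~\ref{tail}.
\end{proof}

When $D=Z$ the sum is $\sum_{a+b=k}g^bI_a(Z)=I_k(Z)$, which proves the inclusion in Theorem~\ref{thmB}. Taking instead $k=0$ and using (\ref{period}), we see that for every effective $\QQ$-divisor $D$,
\begin{equation}\label{decr}
I_{\ell+1}(D)\subseteq I_\ell(D).
\end{equation}
We will need this below. For reduced divisors it is \cite[Proposition~13.1]{MP1}; see also \cite[Remark~4.2]{MP3} and \cite{Zh}.

\section{Comparing Hodge ideals with different coefficients}

\subsection{The Hodge filtration with variable exponents}\label{variable}
In this part of the paper $Z=H_1+\cdots+H_r$, $g=f_1\cdots f_r$ and $h_i=g/f_i$. Let $j\colon U=X\smallsetminus Z\hookrightarrow X$. For $\gamma\in\QQ_{\ge0}^r$ and $N\ge1$, consider the admissible variation
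$$\V_\gamma=\shO_U[s_1,\ldots,s_r]f^s/\big((s_1+\gamma_1)^N,\ldots,(s_r+\gamma_r)^N\big),$$
whose Hodge filtration is given by the total degree in $s$. It is the tensor product of $r$ variations, one for each variable, and each $s_i+\gamma_i$ is a morphism $\V_\gamma\to\V_\gamma(-1)$. These objects are taken from \cite{DY1,DY2}. For $N>m$ put
$$\F_m(\gamma)=F_mj_*\V_\gamma,$$
viewed as an $R$-module of polynomials of degree $\le m$ in $R[1/g][s]$. By strictness, it does not depend on $N$.

Let $\M$ be a Hodge module on which a function $\phi$ acts bijectively, and let $\iota$ be the graph embedding of $\phi$. Recall that $\iota_+\M=\bigoplus_a\M\otimes\partial_t^a$ is identified with $\M[s]\phi^s$ by
\begin{equation}\label{malgrange}
u\otimes\partial_t^a\longmapsto(-1)^aa!\,u\phi^{-a}\binom{s}{a}\phi^s.
\end{equation}
On the right, $t$ acts by $s\mapsto s+1$. On the left, $(t-\phi)(u\otimes\partial_t^a)=-au\otimes\partial_t^{a-1}$. We index the $V$-filtration so that $\partial_tt-\alpha$ is nilpotent on ${\rm gr}_V^\alpha$.

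\begin{theorem}[{Davis--Yang \cite[Theorem~1.1]{DY1}}]\label{DY}
Let $j'$ be the inclusion of $\{\phi\ne0\}$. For $\alpha\in\QQ_{\ge0}$ and $N\gg0$, the map (\ref{malgrange}) induces an isomorphism
$$V^\alpha\iota_+\M\cap\bigoplus_aF_{m-a}\M\otimes\partial_t^a\ \simeq\ F_mj'_*\big(j'^*\M[s]\phi^s/(s+\alpha)^N\big).$$
\end{theorem}

Define operators on $R[1/g][s]$ by $(t_iw)(s)=f_i\cdot w(s+\one_i)$ and $\delta_i=t_i-f_i$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[i)] $\F_m(\gamma)+s_i\F_m(\gamma)\subseteq\F_{m+1}(\gamma)$.
\item[ii)] $\F_m(\gamma')\subseteq\F_m(\gamma)$ if $\gamma'\ge\gamma$. Moreover, $t_i\F_m(\gamma)\subseteq\F_m(\gamma+\one_i)$ and $\delta_i\F_m(\gamma)\subseteq\F_{m-1}(\gamma)$.
\item[iii)] Suppose that all $\gamma_i>0$, and let $D=\sum\gamma_iH_i$. Evaluation at $s=-\gamma$ maps $\F_m(\gamma)$ onto $F_m(D)$. If $u\in R[1/g]$ and $\Pi u\in\F_m(\gamma)$ for some nonzero $\Pi\in\CC[s]$, then $u\in F_m(D)$.
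\end{enumerate}
\end{lemma}

\begin{proof}
Assertion i) holds because $s_i+\gamma_i$ is a morphism to $\V_\gamma(-1)$. For ii), apply Theorem~\ref{DY} with $\phi=f_i$, taking for $\M$ the direct image by $j$ of the tensor product of the other $r-1$ factors of $\V_\gamma$.

The first assertion in iii) follows from strictness. For the second, write $\Pi$ in the variables $\sigma=s+\gamma$, and let $\sigma^\mu$ be a monomial of lowest degree $d$ occurring in it. The ideal $(\sigma)^d$ defines a subvariation of $\V_\gamma$, and taking the coefficient of $\sigma^\mu$ is a morphism from it to $\shO_Uf^{-\gamma}(d)$. By strictness, $u\in F_{m-d}(D)\subseteq F_m(D)$.
\end{proof}

\subsection{Estimates for the coefficients}\label{coefficients}
Fix $\gamma$ with $0<\gamma_i\le1$ for all $i$, and write $\F_m=\F_m(\gamma)$. We expand each $w\in\F_m$ as
$$w=\sum_{|\mu|\le m}w_\mu f^{-\mu}\binom{s}{\mu},\qquad\text{so that}\qquad(\delta_iw)_\mu=w_{\mu+\one_i}.$$
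Put
$$S^i_q=\{w_{q\one_i}\mid w\in\F_q\}\quad\text{for }q\ge0,\qquad S_q^i=R\quad\text{for }q<0.$$
For $r=1$ and $q\ge0$ these are the higher multiplier ideals of \cite{Sa3,MP4,SY}. The next lemma bounds every coefficient of $w$ in terms of these leading ones.

\begin{lemma}\label{upper}
If $w\in\F_m$ and $|\mu|\le m$, then $w_\mu\in R$ and
$$h_i^{m-|\mu|}w_\mu\in S^i_{2\mu_i-m}\quad\text{for all }i.$$
\end{lemma}

\begin{proof}
Suppose first that $r=1$. Since $\gamma>0$, we have $V^\gamma\iota_+R[1/f]=V^\gamma\iota_+R$. Theorem~\ref{DY} thus identifies $\F_m$ with the set of elements
$$w=\sum_{a=0}^mv_a\otimes\partial_t^a\in V^\gamma,\qquad v_a\in R,$$
and $v_a$ is a nonzero constant multiple of $w_a$. We show that $v_a\in S_{2a-m}$ by induction on $m$. This is clear if $a=m$ or $a=0$, so assume that $0<a<m$.

Let $w^\flat=\sum_{b\ge1}v_b\otimes\partial_t^{b-1}$. We have $R\otimes1\subseteq V^{>0}$, because $I_0(\epsilon Z)=R$ for $0<\epsilon\ll1$. Hence $\partial_tw^\flat=w-v_0\otimes1\in V^{>0}$, and so $t\partial_tw^\flat\in V^{>1}$. As $t\partial_t$ is invertible on ${\rm gr}_V^\beta$ for $\beta\ne1$, it follows that $w^\flat\in V^1\subseteq V^\gamma$. Therefore
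$$mw^\flat+(t-f)w=\sum_{b=1}^{m-1}(m-b)v_b\otimes\partial_t^{b-1}$$
lies in $\F_{m-2}$. By induction, $v_a\in S_{2(a-1)-(m-2)}=S_{2a-m}$.

For general $r$, let $\overline\F^i_m$ and $\overline S^i_q$ be the objects attached to the single function $f_i$ and to $\gamma_i$. The module $j_*\V_\gamma$ is the restriction to the small diagonal of $X^r$ of the external product of the $r$ one-variable modules. By \S\ref{lifts}, $w$ is then a sum of products $\prod_iw^{(i)}(s_i)$, with $w^{(i)}\in\overline\F^i_m$. The case $r=1$ gives
\begin{equation}\label{single}
w_\mu\in\overline S^i_{2\mu_i-m}\subseteq R.
\end{equation}
In particular the $S^i_q$ are ideals. Applying $\delta_i$ shows that $S^i_q\subseteq S^i_{q-1}$.

If $|\mu|=m$, applying $\prod_{l\ne i}\delta_l^{\mu_l}$ to $w$ shows that $w_\mu\in S^i_{\mu_i}\subseteq S^i_{2\mu_i-m}$.

If $|\mu|<m$, then by (\ref{single}) it suffices to show that $h_i\overline S^i_q\subseteq S^i_q$ for $q\ge0$. Let $\overline w\in\overline\F^i_q$. The quotient of $j_*\V_{\gamma_i\one_i}$ by the $s_l$ with $l\ne i$ is the localization at $g$ of the one-variable module for $f_i$. By strictness, some $w'\in\F_q(\gamma_i\one_i)$ becomes $\overline w$ when these $s_l$ are set equal to $0$. Since all $\gamma_l\le1$, Lemma~\ref{basic}~ii) gives $\big(\prod_{l\ne i}t_l\big)w'\in\F_q$. The coefficient of $s_i^q$ in this polynomial is $h_i$ times that in $\overline w$, as required.
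\end{proof}

In the other direction, the following lemma isolates a single term of an element of $\F_e$. The factor $2$ is in the spirit of the bound for the minimal exponent by ${\rm lct}(f,J_f^2)$ in \cite{CKM}.

\begin{lemma}\label{lower}
Let $e\ge0$, $v\in S^i_q$ and $v'\in S^i_{q'}$, where $q+q'\ge2e-1$. Then
$$vv'\,(h_i/f_i)^e\binom{s_i}{e}\in\F_e.$$
\end{lemma}

\begin{proof}
We use induction on $e$. By symmetry we may assume that $q\ge e$. Choose $w\in\F_q$ with $w_{q\one_i}=v$. Then
$$v'h_i^e\cdot\delta_i^{q-e}w=\sum_{|\nu|\le e}v'w_{\nu+(q-e)\one_i}\,h_i^ef^{-\nu}\binom{s}{\nu}$$
lies in $\F_e$. The term with $\nu=e\one_i$ is the element in the statement, so we must show that every other term is in $\F_e$.

For any other term we have $\nu_i<e$. Put $\mu=\nu+(q-e)\one_i$, so that $q-|\mu|=e-|\nu|$. The term equals
$$\Big[v'\cdot h_i^{q-|\mu|}w_\mu\cdot(h_i/f_i)^{\nu_i}\binom{s_i}{\nu_i}\Big]\cdot\prod_{l\ne i}f_l^{|\nu|-\nu_i-\nu_l}\binom{s_l}{\nu_l}.$$
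By Lemma~\ref{upper} we have $h_i^{q-|\mu|}w_\mu\in S^i_{2\mu_i-q}$, and
$$(2\mu_i-q)+q'=2\nu_i+q+q'-2e\ge2\nu_i-1.$$
By induction, the bracket lies in $\F_{\nu_i}$. The other factor is a polynomial of degree $|\nu|-\nu_i$ with coefficients in $R$. By Lemma~\ref{basic}~i), the term lies in $\F_{|\nu|}\subseteq\F_e$.
\end{proof}

\subsection{Monotonicity theorem}\label{monotonicity}
We now combine the two lemmas.

\begin{proposition}\label{merge}
Let $A$, $B$, $C$ be combinations of $H_1,\ldots,H_r$ with positive rational coefficients, those of $A$ and $B$ being at most $1$. Let $T=\sum\eta_iH_i$ be an effective integral divisor such that $A+T\ge C$ and $B+T\ge C$. Then:
\begin{enumerate}
\item[i)] $f^\eta\cdot I_a(A)\cdot I_b(B)\subseteq I_k(C)$ if $a+b\ge2k$.
\item[ii)] $f^\eta h_1\cdot I_a(A)\cdot I_b(B)\subseteq I_k(C)$ if $k\ge1$ and $a+b\ge2k-1$.
\item[iii)] $f^\eta\cdot I_{2k}(A)\subseteq I_k(C)$.
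\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{decr}) we may assume that $a+b=2k$ in i) and $a+b=2k-1$ in ii). Let $\gamma_i$ be the smaller of the coefficients of $H_i$ in $A$ and in $B$, and use the notation of \S\ref{coefficients}. If $c$ is the vector of coefficients of $C$, then $\gamma+\eta\ge c$, so $t^\eta\F_e\subseteq\F_e(c)$. Applying $t^\eta$ to the element in Lemma~\ref{lower} and using Lemma~\ref{basic}~iii), we get
\begin{equation}\label{key}
f^\eta(h_i/f_i)^e\cdot S^i_q\cdot S^i_{q'}\subseteq F_e(C)\quad\text{if}\quad q+q'\ge2e-1.
\end{equation}
Similarly, $g\in\F_0$ gives $f^\eta g\in F_0(C)$.

By Lemma~\ref{basic}, every element of $I_a(A)$ is a $\CC$-linear combination of the elements $g^af^{-\mu}w_\mu$, for some $w\in\F_a$. The same holds for $I_b(B)$, with elements $g^bf^{-\nu}w'_\nu$ and $w'\in\F_b$. Put $\lambda=\mu+\nu$ in case i), and $\lambda=\mu+\nu+\one_1$ in case ii). In case iii) put $a=2k$, $b=0$, $\nu=0$ and $\lambda=\mu$, and read $w'_\nu$ as $1$. In all three cases we have to show that
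\begin{equation}\label{goal}
f^\eta g^kf^{-\lambda}w_\mu w'_\nu\in F_k(C),
\end{equation}
and we have
$$d:=2k-|\lambda|=(a-|\mu|)+(b-|\nu|)\ge0.$$

If all $\lambda_i<k$, then the element in (\ref{goal}) is a multiple of $f^\eta g$, and we are done. Otherwise $\lambda_i=k+e$ for some $i$ and some $0\le e\le k$. For $l\ne i$ we then have $k-\lambda_l\ge d+e$. The element is thus a multiple of $f^\eta(h_i/f_i)^evv'$, where
$$v=h_i^{a-|\mu|}w_\mu\quad\text{and}\quad v'=h_i^{b-|\nu|}w'_\nu.$$
By Lemma~\ref{upper}, $v\in S^i_{2\mu_i-a}$. Likewise $v'\in S^i_{2\nu_i-b}$ in cases i) and ii), while $v'=1\in S^i_{-1}$ in case iii). The sum of the two indices is $2e$ in case i), is $2e\pm1$ in case ii), and is $2e-1$ in case iii). So (\ref{goal}) follows from (\ref{key}).
\end{proof}

\begin{proof}[Proof of the inclusion in Theorem~\ref{thmC}]
We may assume that $D\ne0$. By (\ref{old}) we may discard the components of $D'$ that are not in $Z=\Supp D$. Write $D'=A+T$, with $\lceil A\rceil=Z$ and $T$ effective and integral. The assertion follows from (\ref{period}) and Proposition~\ref{merge}~iii), with $B=A$ and $C=D$.
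\end{proof}

\section{Subadditivity theorem and examples}

\subsection{Subadditivity theorem}
The following contains parts (i)--(iii) of Theorem~\ref{thmA}. (For $k=0$, part (ii) is the case $p=0$ of Proposition~\ref{tail}.)

\begin{theorem}\label{main}
Let $D_1$ and $D_2$ be effective $\QQ$-divisors on $X$, and let $Z_0$ be the reduced sum of their common components. We have
$$I_p(D_1+D_2)\subseteq I_k(D_1)\cdot I_\ell(D_2)$$
in each of the following cases:
\begin{enumerate}
\item[i)] $p\ge k+\ell+\max\{k,\ell\}+1$.
\item[ii)] $p\ge k+\ell+\max\{k,\ell\}$, with $k,\ell\ge1$, and each of $D_1$ and $D_2$ has a constant coefficient along $Z_0$.
\item[iii)] $p\ge k+\ell$, and $D_1$ and $D_2$ have integer coefficients along $Z_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{period}) we may assume that all coefficients of $D_1$ and $D_2$ are at most $1$. If $Z_0$ does not pass through $\xi$, then we are in case iii). We use the notation of \S\ref{tails}, and decompose an element of $I_p(D)$ as in Proposition~\ref{tail}. Since $p\ge k+\ell$, the difference
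$$\sum_{i+j=p}w_{ij}-\sum_{i>k}w_{ij}-\sum_{j>\ell}w_{ij}$$
involves only terms with $i\ge k$ and $j\ge\ell$. By (\ref{decr}), these lie in $I_k(D_1)\cdot I_\ell(D_2)$. By symmetry, it is therefore enough to prove that
\begin{equation}\label{need}
(g/g_2)^{\ell+1}\cdot\fa_q(D_1,D_2)\subseteq I_k(D_1),\quad\text{where}\quad q=p-\ell-1.
\end{equation}
We may assume that $D_1\ne0$.

Let $A'$ and $B'$ be the parts of $D$ and of $Z_2-D_2$ that are supported on $Z_1$. By (\ref{old}), we have $I_a(D)\subseteq I_a(A')$ and $I_b(Z_2-D_2)\subseteq I_b(B')$. Since $g_1/g_{B'}$ divides $g/g_{Z_2-D_2}$, we get
\begin{equation}\label{restrict}
\fa_q(D_1,D_2)\subseteq\sum_{a+b=q}I_a(A')\cdot g_1^bF_b(B').
\end{equation}
Note that $g/g_2$ is the equation of $Z_1-Z_0$.

In case iii) we have $A'=D_1+Z_0$ and $B'=0$. Hence
$$(g/g_2)\cdot\fa_q(D_1,D_2)\subseteq\sum_{a+b=q}g_1^{b+1}I_a(D_1)\subseteq I_{q+1}(D_1).$$
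As $q+1\ge k$, this gives (\ref{need}).

In the other two cases we define divisors $A$, $B$, $T$ supported on $Z_1$. Along a component of $Z_1$ where $D_1$ and $D_2$ have coefficients $\alpha$ and $\beta$, their coefficients are as follows:
$$\begin{array}{l|c|c|c}
 &A&B&T\\ \hline
\beta=0\ \text{ or }\ \beta=1&\alpha&1&0\\
0<\beta<1,\ \ \alpha+\beta\le1&\alpha+\beta&1-\beta&0\\
0<\beta<1,\ \ \alpha+\beta>1&\alpha+\beta-1&1-\beta&1
\end{array}$$
Then $\lceil A\rceil=\lceil B\rceil=Z_1$, $A+T\ge D_1$ and $B+T\ge D_1$. If $E$ is the sum of the components of $Z_1$ with $\beta=1$, we have
$$A'=A+T+E\quad\text{and}\quad B=B'+E+(Z_1-Z_0).$$
Thus (\ref{restrict}) and (\ref{period}) give
$$(g/g_2)\cdot\fa_q(D_1,D_2)\subseteq\shO_X(-T)\cdot\sum_{a+b=q}I_a(A)\cdot I_b(B).$$

We apply Proposition~\ref{merge} to the support $Z_1$, with $C=D_1$. In case i) we have $q\ge2k$, and (\ref{need}) follows from part i) of the proposition. In case ii) we have $q\ge2k-1$. Each of $A$, $B$, $C$, $T$ has a constant coefficient along $Z_0$, so we may take $H_1=Z_0$, and then $h_1=g/g_2$. Since $\ell\ge1$, this extra factor is present in (\ref{need}), which follows from part ii) of the proposition.
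\end{proof}

\subsection{Optimality of the indices}\label{examples}
Let $X=\mathbf{A}^2$, and let $Z$ be defined by $f=x^2-y^{2N}$. Put
$$z=y^N,\qquad u=x-z,\qquad v=x+z,\qquad S=\CC[x,z]=\CC[u,v].$$
Then $f=uv$ and $\CC[x,y]=\bigoplus_{\nu=0}^{N-1}y^\nu S$. We set $\deg x=1$ and $\deg y=1/N$.

Let $0<\alpha\le1$. We use the formula for the Hodge filtration of a weighted homogeneous isolated singularity, due to Saito \cite[Theorem~0.7]{Sa2} for $\alpha=1$ and to Zhang \cite[Theorem~A]{Zh} in general. In our case it reads
$$I_k(\alpha Z)f^{-k-\alpha}=\sum_{i=0}^kF_{k-i}\Dmod_X\cdot\big(\CC[x,y]f^{-i-\alpha}\big)_{\deg\ge-1-1/N}.$$
For an integer $d$, define $S$-modules $G^d_k$ by
$$G^d_0=S_{\ge d}f^{-\alpha},\qquad G^d_k=G^d_{k-1}+\partial_xG^d_{k-1}+S_{\ge2k+d}f^{-k-\alpha},$$
and let $L^d_k(\alpha)=f^{k+\alpha}G^d_k$. These ideals of $S$ do not depend on $N$, and $zL^d_k\subseteq L^{d+1}_k\subseteq L^d_k$. The operator $\partial_y$ lowers degrees by $1/N$ and raises the order of the pole by at most one. Applying the $y$-derivatives first in the formula above, we get
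\begin{equation}\label{sandwich}
L_k^{\lceil2\alpha-1\rceil}(\alpha)\subseteq I_k(\alpha Z)\subseteq\bigoplus_{\nu=0}^{N-1}y^\nu L_k^{d(\nu)}(\alpha),\quad d(\nu)=\Big\lceil2\alpha-1-\frac{k+1+\nu}{N}\Big\rceil.
\end{equation}

To compute these ideals, put
$$\varphi_j=\tfrac1{j!}\partial_x^j(u^\epsilon v^{\epsilon-1})\quad\text{and}\quad\psi_j=\tfrac1{j!}\partial_x^j(u^{\epsilon-1}v^\epsilon).$$
For $j\ge1$, the expressions $U_j=(-1)^{j-1}f^{j-\epsilon}\varphi_{j-1}$ and $V_j=(-1)^{j-1}f^{j-\epsilon}\psi_{j-1}$ are forms of degree $j$ in $S$. They depend polynomially on $\epsilon$, and equal $u^j$ and $v^j$ at $\epsilon=0$. Let $P_j=U_j+V_j$ and $Q_j=U_j-V_j$.

\begin{lemma}\label{model}
Fix $k$, and let $|\epsilon|$ be sufficiently small.
\begin{enumerate}
\item[i)] If $\alpha=1-\epsilon$, then $L^1_k(\alpha)=(U_{k+1},V_{k+1})$.
\item[ii)] If $\alpha=-\epsilon>0$ and $k\ge1$, then $L^{-1}_k(\alpha)=(P_k,Q_k)$ and $P_k\in L^0_k(\alpha)\subseteq(P_k,zQ_k)$.
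\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ we have
\begin{equation}\label{leibniz}
\tfrac1{j!}\partial_x^jf^\epsilon=v\varphi_j+\varphi_{j-1}=u\psi_j+\psi_{j-1}=\tfrac{\epsilon}{j}(\varphi_{j-1}+\psi_{j-1}).
\end{equation}
Since $2\epsilon\ne j$, these equations show that $\varphi_{j-1}$ and $\psi_{j-1}$ lie in $K_j=S\varphi_j+S\psi_j$. Hence $K_{j-1}+\partial_xK_{j-1}=K_j$. For $j\le k+1$ and small $\epsilon$, the forms $U_j$ and $V_j$ are coprime, so $(U_j,V_j)\supseteq S_{\ge2j-1}$. By induction we get $G^1_k=K_k$ when $\alpha=1-\epsilon$, and $G^{-1}_k=K_{k-1}$ when $\alpha=-\epsilon$.

Now let $\alpha=-\epsilon$, and put $K'_j=S(\varphi_j+\psi_j)+zK_j$. Adding the two equations in (\ref{leibniz}) gives
$$\big(\tfrac{2\epsilon}{j}-1\big)(\varphi_{j-1}+\psi_{j-1})=x(\varphi_j+\psi_j)+z(\varphi_j-\psi_j).$$
Hence $K'_{j-1}+\partial_xK'_{j-1}\subseteq K'_j$. The forms $P_j$ and $zQ_j$ are coprime, so $(P_j,zQ_j)\supseteq S_{\ge2j}$. Since $G^0_1=K'_0$, induction gives $G^0_k\subseteq K'_{k-1}$. Finally, $\partial_x^kf^\epsilon\in G^0_k$, so $P_k\in L^0_k(\alpha)$ by (\ref{leibniz}).
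\end{proof}

The three examples below prove the optimality assertions in Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}.

\begin{example}[{\bf The index $3k$}]
Let $k\ge1$, let $\alpha>0$ be small, and take $N>(k+1)/2\alpha$. We claim that
$$I_{3k-1}(2\alpha Z)\not\subseteq I_k(\alpha Z)^2.$$
In (\ref{sandwich}) we have $d(0)=0$, and $d(\nu)\ge-1$ for all $\nu$. Hence
$$I_k(\alpha Z)^2\cap S\subseteq L^0_k(\alpha)^2+z\cdot L^{-1}_k(\alpha)^2\subseteq(P_k,zQ_k^2),$$
with $P_k$ and $Q_k$ evaluated at $\epsilon=-\alpha$. On the other hand, $I_{3k-1}(2\alpha Z)$ contains $P_{3k-1}$, evaluated at $\epsilon=-2\alpha$.

For $\alpha$ near $0$ the ideal $(P_k,zQ_k^2)$ is a complete intersection, so its graded pieces have constant dimension. It is thus enough to show that it does not contain $P_{3k-1}$ when $\alpha=0$. In that case $u^k\equiv-v^k\equiv Q_k/2$ modulo $P_k$, so
$$P_{3k-1}=u^{3k-1}+v^{3k-1}\equiv\tfrac14(u^{k-1}+v^{k-1})Q_k^2\pmod{P_k}.$$
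Since $Q_k$ is a nonzerodivisor modulo $P_k$, membership would give $u^{k-1}+v^{k-1}\in(P_k,z)=(x^k,z)$. This is false, as that element is $2x^{k-1}$ modulo $z$.
\end{example}

\begin{example}[{\bf Integral divisors}]
Let $\alpha=1$ and $N>k+\ell+2$. In (\ref{sandwich}) we have $d(\nu)=1$ for $\nu<N-k-1$, and $d(\nu)=0$ otherwise. If $\nu+\nu'=N$, we cannot have both $\nu\ge N-k-1$ and $\nu'\ge N-\ell-1$. Since $zL^0\subseteq L^1$, it follows that
$$\big(I_k(Z)\cdot I_\ell(Z)\big)\cap S\subseteq(u^{k+1},v^{k+1})\cdot(u^{\ell+1},v^{\ell+1}).$$
This ideal does not contain $u^{k+\ell+1}\in I_{k+\ell}(Z)$, so Theorem~\ref{thmB} is optimal. If $k,\ell\ge1$, it does not contain $u^{k+\ell+1}v=fu^{k+\ell}\in I_{k+\ell-1}(2Z)$ either. So Theorem~\ref{main}~iii) and Theorem~\ref{thmA}(iii) are optimal.
\end{example}

\begin{example}[{\bf The index $2k$ in the monotonicity theorem}]
Let $k\ge1$, let $\epsilon>0$ be small, and take $N>2(k+1)$. By (\ref{sandwich}) and Lemma~\ref{model}, we have $u^{2k}\in I_{2k-1}(Z)$ and
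$$I_k\big((1-\epsilon)Z\big)\cap S=(U_{k+1},V_{k+1}).$$
In degree $2k$ this complete intersection is the kernel of a linear form $\lambda_\epsilon$. We may choose $\lambda_\epsilon$ regular in $\epsilon$ near $0$, with $\lambda_0$ the coefficient of $u^kv^k$. The coefficient of $uv^k$ in $U_{k+1}$ is $(-1)^k\binom{\epsilon}{k}=-\epsilon/k+O(\epsilon^2)$. Hence
$$0=\lambda_\epsilon(u^{k-1}U_{k+1})=\lambda_\epsilon(u^{2k})-\epsilon/k+O(\epsilon^2).$$
Thus $\lambda_\epsilon(u^{2k})\ne0$, and $I_{2k-1}(Z)\not\subseteq I_k\big((1-\epsilon)Z\big)$.
\end{example}

\begin{thebibliography}{CKM}

\bibitem[CKM]{CKM} R.~Cluckers, J.~Koll\'ar, and M.~Musta\c{t}\u{a}, \emph{The log canonical threshold and rational singularities}, arXiv:2202.08425.

\bibitem[DY1]{DY1} D.~Davis and R.~Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.

\bibitem[DY2]{DY2} D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

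\bibitem[DEL]{DEL} J.-P.~Demailly, L.~Ein, and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[MP1]{MP1} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019); arXiv:1605.08088.

\bibitem[MP2]{MP2} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Restriction, subadditivity, and semicontinuity theorems for Hodge ideals}, Int. Math. Res. Not. (2018), no.~11, 3587--3605.

\bibitem[MP3]{MP3} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328; arXiv:1807.01932.

\bibitem[MP4]{MP4} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020); arXiv:1807.01935.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), no.~2, 221--333.

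\bibitem[Sa2]{Sa2} M.~Saito, \emph{On the Hodge filtration of Hodge modules}, Mosc. Math. J. \textbf{9} (2009), no.~1, 161--191.

\bibitem[Sa3]{Sa3} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SY]{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[Zh]{Zh} M.~Zhang, \emph{Hodge filtration and Hodge ideals for $\QQ$-divisors with weighted homogeneous isolated singularities}, Asian J. Math. \textbf{25} (2021); arXiv:1810.06656.

\end{thebibliography}

\end{document}
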